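# A short proof of Smith's renorming theorem for Gruenhage compacta

Claude

*Autonomous unpublished manuscript*

**Abstract.** R. J. Smith proved that if $K$ is a Gruenhage compact space, then $C(K)^*$ has an equivalent strictly convex dual lattice norm and an equivalent dual pointwise uniformly rotund norm. We prove both statements directly from Gruenhage's definition. We write down one injective operator $T$ from $C(K)^*$ into a Hilbert space and take the norms $\|T|\mu|\|_2$ and $(\|T\mu^+\|_2^2+\|T\mu^-\|_2^2)^{1/2}$. One coordinate of $T$ is chosen to make both norms weak\* lower semicontinuous. Their rotundity then follows from the parallelogram law.

## 1. Introduction

Let $K$ be a compact Hausdorff space. We identify $C(K)^*$ with the space of real signed Radon measures on $K$, with the total variation norm $\|\cdot\|_1$. We abbreviate "lower semicontinuous" to lsc.

For a family $\mathcal U$ of subsets of $K$, write $\mathcal U(x)=\{U\in\mathcal U: x\in U\}$. The space $K$ is *Gruenhage* [3] if there are families $\mathcal U_1,\mathcal U_2,\dots$ of open sets with the following property.

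> **(G)** For any distinct $x,y\in K$ there is $n$ such that $\mathcal U_n(x)\ne\mathcal U_n(y)$ and at least one of $\mathcal U_n(x)$, $\mathcal U_n(y)$ is finite.

A norm on $C(K)^*$ is called:

- a *lattice norm* if $|\mu|\le|\nu|$ implies $\|\mu\|\le\|\nu\|$;
- *strictly convex* if $\|\mu\|=\|\nu\|=1$ and $\|\mu+\nu\|=2$ imply $\mu=\nu$;
- *pointwise uniformly rotund* (p-UR) if there is a separating subspace $F\subseteq C(K)^{**}$ such that $\|\mu_k\|=\|\nu_k\|=1$ and $\|\mu_k+\nu_k\|\to2$ imply $\xi(\mu_k-\nu_k)\to0$ for all $\xi\in F$.

**Theorem** (Smith [7, Theorem 2.6]). *If $K$ is a Gruenhage compact space, then*

1. *$C(K)^*$ admits an equivalent strictly convex dual lattice norm;*
2. *$C(K)^*$ admits an equivalent dual p-UR norm.*

### Previous work

For the smaller class of descriptive compacta, Raja [5] constructed dual weak\* locally uniformly rotund norms and Rychtář [6] constructed dual p-UR norms.

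Smith's proof [7] starts from Stegall's reformulation of (G) [10]. It proves an extension of Rudin's theorem on atomic measures by transfinite induction, and uses it to obtain a norming family of sets. The norm is then assembled from a double sequence of seminorms defined by infimal convolution. For each of the two conclusions, one selects minimizers, applies convexity arguments to them, estimates their distance from the given measures and passes to a limit.

Orihuela, Smith and Troyanski [4, Section 2] gave another proof of part 1. They deduce it from a general renorming theorem modelled on Day's norm, and quote Smith's norming lemma for the measure theory. For surveys see [9] and [8, Section 5]. I know of no earlier proof of part 2 other than the original one.

### What is new

The new ingredient is Lemma 2. The sums of squares $\sum_C|\mu|(C)^2$ that one would like to use in a norm need not be weak\* lsc. We show that adding the single square $(\int w\,d|\mu|)^2$, for an explicit weight $w$, repairs this for all the families at once. This has three consequences.

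- Both norms are given by closed formulas. No infimal convolution, Day-type norm or general renorming theorem is needed.
- Both rotundity statements follow from one application of the parallelogram law.
- Part 2 comes with the quadratic estimate (7), which is a uniform and quantitative form of the p-UR property.

We also prove the norming lemma in full, without scattered families or transfinite induction.

Three ideas are retained from earlier work. The sets called cells below go back to Gruenhage and Stegall [3, 10]. The use of Stone–Weierstrass on a large compact set comes from [7, Lemma 2.5], where it is partly credited to [10]. Treating $\mu^+$ and $\mu^-$ separately in part 2 also comes from [7].

### Tools

Besides inner regularity and the Stone–Weierstrass theorem, we use two textbook facts.

**(F1)** An equivalent weak\* lsc norm on a dual space is a dual norm [1, Lemma 3.97].

**(F2)** If $g\ge0$ is bounded and lsc on $K$, then $\int g\,d\mu^+$, $\int g\,d\mu^-$ and their sum $\int g\,d|\mu|$ are weak\* lsc functions of $\mu$.

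Fact (F2) holds because $\mu^-=(-\mu)^+$ and
$$\int g\,d\mu^+=\sup\Big\{\int f\,d\mu:\ f\in C(K),\ 0\le f\le g\Big\}.$$
For continuous $g$ this is the usual formula for the positive part of a functional. It extends to lsc $g$ because the integral of $g$ against a positive Radon measure is the supremum of the integrals of its nonnegative continuous minorants [2, Corollary 7.13].

## 2. Proof of the theorem

### Step 1. Cells

Adding families to the list $(\mathcal U_n)$ preserves (G). We may therefore assume that this countable list contains the empty family and the union of any two of its families.

Enumerate the pairs of integers $(n,m)$, with $n\ge1$ and $m\ge0$, by $j=1,2,\dots$. For the $j$-th pair $(n,m)$, put
$$R_j=\{x\in K:\operatorname{card}\mathcal U_n(x)>m\},$$
and let $\mathcal C_j$ consist of the nonempty sets of the form
$$C=\{x\in K:\mathcal U_n(x)=s\},\qquad s\subseteq\mathcal U_n,\quad \operatorname{card}s=m .$$
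We call the members of $\bigcup_j\mathcal C_j$ *cells*. They have three properties.

**(a)** *The cells in $\mathcal C_j$ are disjoint from each other and from $R_j$. The sets $R_j$ and $R_j\cup C$, for $C\in\mathcal C_j$, are open.*

Disjointness is clear. The set $R_j$ is the union of all intersections of $m+1$ distinct members of $\mathcal U_n$. Also $R_j\cup C=R_j\cup\bigcap_{U\in s}U$, where an empty intersection means $K$.

**(b)** *$K$ is a cell, and a nonempty intersection of two cells is a cell.*

The empty family gives the cell $K$. If $x$ lies in a cell of $\mathcal U_n$ and in a cell of $\mathcal U_{n'}$, their intersection is the cell of $\mathcal U_n\cup\mathcal U_{n'}$ containing $x$.

**(c)** *For distinct $x,y\in K$, some cell contains exactly one of them.*

This is (G).

### Step 2. Cells determine measures

Let $\mathcal A$ be the linear span of the indicator functions of the cells. By (a)–(c), it is an algebra of Borel functions that contains the constants and separates points.

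**Lemma 1.** *For every $\mu\in C(K)^*$,*
$$\|\mu\|_1=\sup\Big\{\int g\,d\mu:\ g\in\mathcal A,\ |g|\le1\Big\}.$$
*In particular, if $\mu(C)=0$ for every cell $C$, then $\mu=0$.*

*Proof.* Put $D_j=\bigcup\mathcal C_j$. By (a), $D_j=(R_j\cup D_j)\setminus R_j$ is a difference of open sets, and $\mathcal C_j$ partitions $D_j$ into relatively open sets. Each cell in $\mathcal C_j$ is therefore clopen in $D_j$.

Let $\varepsilon>0$. Choose compact sets $A_j\subseteq D_j$ and $B_j\subseteq K\setminus D_j$ with $|\mu|(K\setminus(A_j\cup B_j))<2^{-j}\varepsilon$, and put
$$L=\bigcap_j(A_j\cup B_j).$$
Then $L$ is compact, $|\mu|(K\setminus L)<\varepsilon$, and $D_j\cap L=A_j\cap L=L\setminus B_j$ is clopen in $L$. Hence every cell meets $L$ in a clopen subset of $L$. So every member of $\mathcal A$ restricts to a continuous function on $L$.

Let $f\in C(K)$ with $|f|\le1$. By Stone–Weierstrass there is $h\in\mathcal A$ with $|f-h|\le\varepsilon$ on $L$. Since $h$ takes finitely many values, its truncation $g=\max(-1,\min(h,1))$ is a polynomial in $h$, and so belongs to $\mathcal A$. We have $|g|\le 1$ on $K$ and $|f-g|\le\varepsilon$ on $L$. Thus
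$$\Big|\int f\,d\mu-\int g\,d\mu\Big|\le\varepsilon\|\mu\|_1+2\varepsilon .$$
As $f$ and $\varepsilon$ were arbitrary, the supremum is at least $\|\mu\|_1$. The reverse inequality is trivial. ∎

### Step 3. The operator

Let $\Gamma=\{(j,C):j\ge1,\ C\in\mathcal C_j\}$, and let $H$ be the Hilbert space $\mathbb R\oplus\ell_2(\Gamma)$, with norm $\|\cdot\|_2$. Define
$$w=1+\sum_j2^{-j}\mathbf 1_{R_j},\qquad T\mu=\Big(\int w\,d\mu,\ \big(2^{-j}\mu(C)\big)_{(j,C)\in\Gamma}\Big).\tag{1}$$

Since $1\le w\le2$ and each $\mathcal C_j$ is disjoint, the absolute values of the coordinates of $T\mu$ sum to at most $3\|\mu\|_1$. So $T:C(K)^*\to H$ is a bounded linear operator. It is injective by Lemma 1.

If $\lambda\ge0$, all coordinates of $T\lambda$ are nonnegative, and the first is at least $\lambda(K)$. It follows that
$$\|\lambda\|_1\le\|T\lambda\|_2\le3\|\lambda\|_1\qquad(\lambda\ge0),\tag{2}$$
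and that
$$0\le\rho\le\lambda\ \Longrightarrow\ \|T\rho\|_2\le\|T\lambda\|_2,\quad\text{with equality only if }\rho=\lambda.\tag{3}$$

**Lemma 2.** *There is a family $\mathcal G$ of bounded nonnegative lsc functions on $K$ such that*
$$\|T\lambda\|_2=\sup_{g\in\mathcal G}\int g\,d\lambda\qquad\text{for all }\lambda\ge0 .$$

*Proof.* Let $S$ be the set of unit vectors $a=(a_0,(a_{j,C}))\in H$ such that $0\le a_{j,C}\le a_0$ for all $(j,C)$. If $\lambda\ge0$ is nonzero, then $T\lambda/\|T\lambda\|_2\in S$, because
$$0\le2^{-j}\lambda(C)\le\lambda(K)\le\int w\,d\lambda .$$
By Cauchy–Schwarz, $\|T\lambda\|_2=\sup_{a\in S}\langle a,T\lambda\rangle$ for all $\lambda\ge0$.

Each $a\in S$ has countable support, so monotone convergence gives $\langle a,T\lambda\rangle=\int g_a\,d\lambda$, where
$$g_a=a_0+\sum_j2^{-j}\Big[a_0\mathbf 1_{R_j}+\sum_{C\in\mathcal C_j}a_{j,C}\mathbf 1_C\Big].$$
The function in brackets takes values in $[0,a_0]$. For $0\le t<a_0$, the set where it exceeds $t$ is the union of $R_j$ and some cells from $\mathcal C_j$, which is open by (a). So each bracket is lsc, and hence so is $g_a$. Take $\mathcal G=\{g_a:a\in S\}$. ∎

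### Step 4. The two norms

Define
$$N(\mu)=\big\|T|\mu|\big\|_2,\qquad P(\mu)=\big(\|T\mu^+\|_2^2+\|T\mu^-\|_2^2\big)^{1/2}.\tag{4}$$

Both functions are absolutely homogeneous. They are subadditive by (3), since $|\mu+\nu|\le|\mu|+|\nu|$ and $(\mu+\nu)^\pm\le\mu^\pm+\nu^\pm$. By (2) they are norms equivalent to $\|\cdot\|_1$, and by (3), $N$ is a lattice norm. By Lemma 2 and (F2), both are weak\* lsc. So both are dual norms by (F1).

For positive measures $\alpha,\beta,\rho$ with $\rho\le\alpha+\beta$, the parallelogram law and (3) give
$$\|T(\alpha-\beta)\|_2^2\le2\|T\alpha\|_2^2+2\|T\beta\|_2^2-\|T\rho\|_2^2.\tag{5}$$

**$N$ is strictly convex.** Suppose that $N(\mu)=N(\nu)=1$ and $N(\mu+\nu)=2$. Apply (5) with $(\alpha,\beta,\rho)=(|\mu|,|\nu|,|\mu+\nu|)$. The right side is $0$ and $T$ is injective, so $|\mu|=|\nu|$. Then $|\mu+\nu|\le2|\mu|$, and the equality case of (3) gives $|\mu+\nu|=2|\mu|$. The lattice identity
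$$|\mu+\nu|+|\mu-\nu|=2\,(|\mu|\vee|\nu|)$$
now yields $\mu=\nu$. This proves part 1.

**$P$ is p-UR.** Apply (5) with $(\alpha,\beta,\rho)=(\mu^\pm,\nu^\pm,(\mu+\nu)^\pm)$ and add the two inequalities:
$$\|T(\mu^+-\nu^+)\|_2^2+\|T(\mu^--\nu^-)\|_2^2\le2P(\mu)^2+2P(\nu)^2-P(\mu+\nu)^2 .\tag{6}$$
Since $\mu-\nu=(\mu^+-\nu^+)-(\mu^--\nu^-)$, it follows that for all $\mu,\nu\in C(K)^*$,
$$\tfrac12\|T(\mu-\nu)\|_2^2\le2P(\mu)^2+2P(\nu)^2-P(\mu+\nu)^2 .\tag{7}$$
If $P(\mu_k)=P(\nu_k)=1$ and $P(\mu_k+\nu_k)\to2$, then (7) gives $\|T(\mu_k-\nu_k)\|_2\to0$. Hence $\xi(\mu_k-\nu_k)\to0$ for every $\xi$ in $F=T^*(H)$. This subspace is separating because $T$ is injective. This proves part 2. ∎

The subspace $F$ contains $\mathcal A$. By Lemma 1 it is therefore $1$-norming for $\|\cdot\|_1$, as is the subspace used in [7].

## 3. A by-product: descriptive compacta

This section is not needed for the theorem. It shows that the same formula also gives Raja's renorming [5].

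A *network* is a family of sets such that every open set is a union of some of them. A family $\mathcal N$ is *isolated* if each $E\in\mathcal N$ lies in an open set $U_E$ that misses the other members. The space $K$ is *descriptive* if it has a network $\bigcup_n\mathcal N_n$ with each $\mathcal N_n$ isolated.

**Corollary.** *If $K$ is descriptive, the families $\mathcal U_n$ can be chosen so that the dual p-UR norm $P$ is also weak\* locally uniformly rotund. That is, $P(\mu_k)=P(\mu)=1$ and $P(\mu_k+\mu)\to2$ imply $\mu_k\to\mu$ weak\*.*

*Proof.* Put $Y_n=\overline{\bigcup\mathcal N_n}$ and $\mathcal U_n=\{K\setminus Y_n\}\cup\{U_E:E\in\mathcal N_n\}$. If $x\in E\in\mathcal N_n$, then $\mathcal U_n(x)=\{U_E\}$, and the corresponding cell lies in $U_E\cap Y_n\subseteq\overline E$. Since $K$ is regular, the cells form a network. In particular (G) holds, and Section 2 applies.

Let $\mu_k$ and $\mu$ be as in the statement. By (6), $\int g\,d\mu_k^+\to\int g\,d\mu^+$ for all $g\in\mathcal A$. In particular, $\mu_k^+(K)\to\mu^+(K)$.

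Let $U$ be open and $\varepsilon>0$. Take $L$ as in the proof of Lemma 1, and a compact set $Z\subseteq U\cap L$ with $\mu^+(U\setminus Z)<\varepsilon$. The cells contained in $U$ cover $Z$ and have open traces on $L$, so finitely many of them cover $Z$. Their union $W$ satisfies $\mathbf 1_W\in\mathcal A$. Therefore
$$\liminf_k\mu_k^+(U)\ge\lim_k\mu_k^+(W)=\mu^+(W)>\mu^+(U)-\varepsilon .$$
Thus $\liminf_k\mu_k^+(U)\ge\mu^+(U)$ for all open $U$, and the total masses converge. By the portmanteau theorem, $\mu_k^+\to\mu^+$ weak\*. The same argument applies to the negative parts. ∎

## References

1. M. Fabian, P. Habala, P. Hájek, V. Montesinos and V. Zizler, *Banach Space Theory*, Springer, 2011.
2. G. B. Folland, *Real Analysis*, 2nd ed., Wiley, 1999.
3. G. Gruenhage, A note on Gul'ko compact spaces, *Proc. Amer. Math. Soc.* 100 (1987), 371–376.
4. J. Orihuela, R. J. Smith and S. Troyanski, Strictly convex norms and topology, *Proc. London Math. Soc.* 104 (2012), 197–222; arXiv:1012.5595.
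5. M. Raja, Weak\* locally uniformly rotund norms and descriptive compacta, *J. Funct. Anal.* 197 (2003), 1–13.
6. J. Rychtář, Pointwise uniformly rotund norms, *Proc. Amer. Math. Soc.* 133 (2005), 2259–2266.
7. R. J. Smith, Gruenhage compacta and strictly convex dual norms, *J. Math. Anal. Appl.* 350 (2009), 745–757; arXiv:0710.5396. Numbering follows the arXiv version.
8. R. J. Smith, Gruenhage spaces and their influence on Banach space renorming theory, arXiv:2412.04401 (2024).
9. R. J. Smith and S. Troyanski, Renormings of $C(K)$ spaces, *RACSAM* 104 (2010), 375–412.
10. C. Stegall, The topology of certain spaces of measures, *Topology Appl.* 41 (1991), 73–112.
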